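\documentclass[10pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ue}{U}
\DeclareMathOperator{\Ze}{Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\kk}{\mathfrak k}
\newcommand{\FF}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\fd}{\Ue(\g,e)\text{-f.d.mod}}

\begin{document}
\title[Minimal nilpotent W-algebras and zigzag algebras]{A short proof of Petukhov's theorems on minimal nilpotent W-algebras and zigzag algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

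\begin{abstract}
Consider a simple Lie algebra $\g$, not of type $A$, and the W-algebra $\Ue(\g,e)$ of its minimal nilpotent orbit. A.~Petukhov proved that the category of finite-dimensional $\Ue(\g,e)$-modules is semisimple when $\g$ is not simply-laced, and that in types $D$ and $E$ its regular block is the module category of a zigzag algebra.

We give a shorter proof of both results, which needs no classification of primitive ideals, no cells and no list of maximal subalgebras. Its main step is an elementary construction of $\g$-finite linear maps between Whittaker modules from large powers of the highest root vector.
\end{abstract}
\maketitle

\section{Introduction}
Every nilpotent element $e$ of a simple Lie algebra $\g$ gives rise to a finite W-algebra $\Ue(\g,e)$, see~\cite{Pr02}. For $e$ in the minimal nonzero orbit this algebra was studied in detail by A.~Premet~\cite{Pr07}. Complete reducibility of its finite-dimensional modules in types $C_n$ and $G_2$ goes back to~\cite[Corollary~7.1]{Pr07}; for type $C_n$ see also~\cite{LL}. A.~Petukhov~\cite{Pe} then treated all types other than $A$. His results are recalled in Section~\ref{Smain}.

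The proof in~\cite{Pe}, the only one known to us that covers all these types, begins by counting simple modules. The count uses Premet's bijection with primitive ideals, the theory of cells and $\tau$-invariants, and Joseph's description of the cell of the minimal orbit. For nonintegral central characters it also uses a reduction to the integral root system and a case-by-case comparison of subalgebras of maximal rank.

We prove semisimplicity first and count afterwards. Let $X,Y$ be the Whittaker $\g$-modules attached to two finite-dimensional $\Ue(\g,e)$-modules, and let $z$ be the highest root vector. We observe that suitable linear maps $Y\to X$ become $\g$-finite after multiplication by a large power of $z$ (Proposition~\ref{Pkey}). This has two consequences, proved for all types at once. First, any simple object is a quotient of the tensor product of any other with a finite-dimensional $\g$-module. Second, nonsplit extensions occur only at the central characters of finite-dimensional $\g$-modules. The non-simply-laced case follows immediately. In types $D$ and $E$ the singular blocks are semisimple, which forces the blocks lying on two walls to vanish, and this determines the regular block.

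Besides textbook Lie theory we use three things, all of which are also used in~\cite{Pe}: Skryabin's equivalence, the basic properties of projective functors, and the one-dimensional $\Ue(\g,e)$-module together with its central character.

Several ideas come from earlier work. The Weyl algebra in Lemma~\ref{Lweyl} is a variant of the one in Premet's form of Joseph's preparation theorem~\cite[Section~5]{Pr07}, see also~\cite{Liu}. Fractional powers of root vectors are familiar from~\cite{Ma}. I.~Losev~\cite{Lo11,Lo15} builds Harish-Chandra bimodules out of finite-dimensional W-algebra bimodules by taking $\g$-finite vectors, and gives a criterion for this to produce an equivalence. His work suggested Theorem~\ref{Tkey}, although we do not use it. Section~\ref{Sproj} consists of standard consequences of~\cite{BG}. The construction of projective objects by translation out of the walls, and the outline of the computation of their endomorphism algebra, are those of~\cite{Pe}. Zigzag algebras arise in a related way in~\cite{KMMZ}.

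Section~\ref{Smain} contains the statements and Section~\ref{Suge} the preliminaries on $\Ue(\g,e)$. The new argument is in Section~\ref{Sfin}. Section~\ref{Sproj} is about projective functors. Theorem~\ref{T1} is proved in Section~\ref{Spr1}. Proposition~\ref{P1} and Theorem~\ref{T2} are proved in Section~\ref{Spr2}, which can be read directly after Section~\ref{Sfin}.

\section{Notation and the main results}\label{Smain}
Throughout, $\FF$ is an algebraically closed field of characteristic $0$, $\g$ is a finite-dimensional simple Lie algebra over $\FF$ which is \emph{not of type $A$}, and $e$ lies in its minimal nonzero nilpotent orbit. Fix a Cartan subalgebra $\h$ and a set $\Pi$ of simple roots, with Dynkin diagram $\Gamma$. We write $\alpha^\vee\in\h$ for the coroots, $\omega(\alpha)$ for the fundamental weights, $\Lambda$ for the lattice of integral weights and $\rho$ for the half-sum of the positive roots. The Weyl group $W$ is generated by the reflections $s_\alpha$ and acts on $\h^*$ by $w\cdot\lambda=w(\lambda+\rho)-\rho$.

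Let $M(\lambda)$ be the Verma module of highest weight $\lambda$, and let $m_\lambda$ be its annihilator in the center $\Ze(\g)$ of $\Ue(\g)$. Every maximal ideal of $\Ze(\g)$ has this form, and $m_\lambda=m_\mu$ if and only if $\mu\in W\cdot\lambda$. The algebra $\Ze(\g)$ is also the center of $\Ue(\g,e)$. As in~\cite{Pe}, $\fd$ is the category of finite-dimensional $\Ue(\g,e)$-modules, and $\fd^{m}$ consists of those killed by a power of the maximal ideal $m$.

For $\Gamma$ of type $D$ or $E$, replace each edge by two opposite arrows. The \emph{zigzag algebra} $A(\Gamma)$ of~\cite{HK} is the path algebra of this quiver modulo the following relations: a path of length two with distinct ends is zero, and all paths of length two from a given vertex to itself are equal. These relations kill all paths of length three. So $A(\Gamma)$ is spanned by the vertices, the arrows and one closed path at each vertex, that is, by $4|\Pi|-2$ elements.

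We prove the following three statements, which are the main results of~\cite{Pe}.

\begin{theorem}\label{T1}
For $\g$ of type $D$ or $E$ the category $\fd^{m_0}$

a) has exactly $\operatorname{rank}\g$ isomorphism classes of simple objects,

b) is equivalent to the category of finite-dimensional $A(\Gamma)$-modules.
\end{theorem}

\begin{proposition}\label{P1}
For $\g$ of type $D$ or $E$ and $\lambda\notin\Lambda$ the category $\fd^{m_\lambda}$ is zero.
\end{proposition}

\begin{theorem}\label{T2}
For $\g$ of type $B$, $C$, $F$ or $G$ the category $\fd$ is semisimple.
\end{theorem}

\section{Preliminaries on $\Ue(\g,e)$}\label{Suge}
\subsection{The grading of $\g$}
Let $\theta$ be the highest root, let $0\ne z\in\g_\theta$ and put $h=\theta^\vee$. We take $e\in\g_{-\theta}$ with $[z,e]=h$. The eigenspaces of $\operatorname{ad}h$ give a grading $\g=\bigoplus_{i=-2}^2\g(i)$. Here $\g(2)=\FF z$, and $\n:=\g(1)\oplus\g(2)$ is a Heisenberg algebra: $\g(1)$ has a basis $p_1,\dots,p_n,q_1,\dots,q_n$ with
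$$[p_i,q_j]=\delta_{ij}z,\qquad [p_i,p_j]=[q_i,q_j]=0.$$
Since $\g$ is not of type $A$, exactly one simple root $\gamma$ is not orthogonal to $\theta$, and $\gamma\ne\theta$. Hence $\g(0)=\FF h\oplus\kk$, where $\kk$ is \emph{semisimple}, with simple roots $\Pi\setminus\{\gamma\}$ and Cartan subalgebra $\mathfrak t=\ker\theta\subset\h$. The algebra $\kk$ commutes with $h$ and $z$, every positive root vector lies in $\kk$ or in $\n$, and $\gamma|_{\mathfrak t}\ne0$.

\subsection{Skryabin's equivalence}
A \emph{Whittaker module} is a $\g$-module $X$ on which the commuting elements $z-1,p_1,\dots,p_n$ act locally nilpotently. Let $\Wh X$ be their common kernel. Skryabin's theorem says that $\Wh$ is a $\Ze(\g)$-linear equivalence from Whittaker modules to $\Ue(\g,e)$-modules, see~\cite[Appendix]{Pr02} and~\cite[1.3]{Pr07}.

We may therefore replace $\fd$ by the category $\C$ of Whittaker modules $X$ with $\dim\Wh X<\infty$, and $\fd^{m_\lambda}$ by the subcategory $\C^\lambda$ of objects killed by a power of $m_\lambda$. The category $\C$ is closed under $\g$-subquotients and is the direct sum of the distinct $\C^\lambda$. Its objects have finite length and its Hom spaces are finite-dimensional. In particular, a simple object of $\C^\lambda$ has endomorphism algebra $\FF$ and is killed by $m_\lambda$.

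If $X\in\C$ and $V$ is a finite-dimensional $\g$-module, then $V\otimes X\in\C$. Indeed, $V$ has a full flag on whose quotients $z,p_1,\dots,p_n$ act by zero, so $V\otimes X$ is a Whittaker module and $\dim\Wh(V\otimes X)\le\dim V\cdot\dim\Wh X$.

\subsection{The one-dimensional module}\label{SSE}
The algebra $\Ue(\g,e)$ has a one-dimensional module, and the annihilator of the corresponding simple object $E\in\C$ is the Joseph ideal~\cite[Corollary~4.1 and Section~5]{Pr07}. By~\cite[Table on p.~15]{Jo} this ideal contains $m_{\lambda_E}$, where, in Bourbaki's numbering,
$$\begin{array}{c|c|c|c|c|c}
\g&D_r,\ E_r&B_r\ (r\ge3)&C_r\ (r\ge2)&F_4&G_2\\\hline
-\lambda_E&\omega(\alpha_0)&\frac12(\omega_{r-2}+\omega_{r-1})&\frac12\omega_r&\frac12(\omega_1+\omega_2)&\frac23\omega_2
\end{array}$$
and $\alpha_0$ is the branch vertex of $\Gamma$. In particular, $\lambda_E\in\Lambda$ if and only if $\g$ is simply-laced.

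\subsection{Powers of $z$}
Any formal power series $f$ in $z-1$ acts on any $X\in\C$. This operator commutes with $\kk\oplus\n$ and satisfies $[h,f]=2zf'$. In particular we have the operator $\log z$ and the invertible operators $z^a$ $(a\in\FF)$, and
\begin{equation}\label{Epow}
[h,\log z]=2,\qquad [h,z^a]=2az^a,\qquad[\kk\oplus\n,z^a]=0.
\end{equation}
For $X,Y\in\C$ let $H(Y,X)$ be the space of linear maps $Y\to X$ commuting with $\FF h\oplus\n$.

\begin{lemma}\label{Lweyl}
Restriction is an isomorphism $H(Y,X)\to\Hom_\FF(\Wh Y,\Wh X)$.
\end{lemma}
\begin{proof}
On any object of $\C$ consider the operators
$$\partial_0=\log z,\quad x_0=-h/2,\qquad\partial_i=z^{-1/2}p_i,\quad x_i=z^{-1/2}q_i\quad(1\le i\le n).$$
A linear map commutes with all of them if and only if it commutes with $\FF h\oplus\n$. By~\eqref{Epow} they satisfy the Weyl algebra relations $[\partial_i,x_j]=\delta_{ij}$ and $[\partial_i,\partial_j]=[x_i,x_j]=0$ for $0\le i,j\le n$. The $\partial_i$ are locally nilpotent on $X$, with common kernel $\Wh X$. Hence, by Taylor's formula applied to one variable at a time, $X=\FF[x_0,\dots,x_n]\otimes\Wh X$, with the Weyl algebra acting on the first factor. The same holds for $Y$, and the lemma follows.
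\end{proof}

\section{Finite maps between Whittaker modules}\label{Sfin}
For $X,Y\in\C$ we let $\g$ act on $\Hom_\FF(Y,X)$ by $y.T=yT-Ty$. A map is \emph{$\g$-finite} if it generates a finite-dimensional submodule. By~\eqref{Epow}, the bijection $T\mapsto z^aT$ commutes with the action of $\kk\oplus\n$ and shifts $\h$-weights by $a\theta$.

As $\kk$ normalizes $\FF h\oplus\n$, the subspace $H(Y,X)$ is a $\kk$-module. It is finite-dimensional by Lemma~\ref{Lweyl}. Since $h$ acts on it by zero, its $\mathfrak t$-weight vectors are $\h$-weight vectors.

\begin{proposition}\label{Pkey}
Let $T\in H(Y,X)$ be a highest weight vector for $\kk$, of weight $\mu\in\h^*$. For $N\in\mathbb Z_{\ge0}$ define $a=a(N)\in\FF$ by $(\mu+a\theta)(\gamma^\vee)=N$. Then $z^aT$ is $\g$-finite for all sufficiently large $N$.
\end{proposition}
\begin{proof}
The vector $z^aT$ is killed by all positive root vectors of $\g$. Its weight $\nu=\mu+a\theta$ is dominant integral, because $\nu(\gamma^\vee)=N$ and $\nu(\alpha^\vee)=\mu(\alpha^\vee)$ for $\alpha\in\Pi\setminus\{\gamma\}$. Choose $0\neq f_\alpha\in\g_{-\alpha}$. By the usual presentation of the simple finite-dimensional module of highest weight $\nu$, see~\cite[Theorem~21.4]{H72}, it suffices to show that the vectors
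$$S_\alpha:=f_\alpha^{\,\nu(\alpha^\vee)+1}.(z^aT)\qquad(\alpha\in\Pi)$$
vanish. For $\alpha\ne\gamma$ we have $S_\alpha=z^a\bigl(f_\alpha^{\,\mu(\alpha^\vee)+1}.T\bigr)=0$, since $H(Y,X)$ is finite-dimensional.

The vector $S_\gamma$ is the image of the standard singular vector of weight $s_\gamma\cdot\nu=\nu-(N+1)\gamma$ in $M(\nu)$. So it is killed by $\n$ and satisfies $h.S_\gamma=2bS_\gamma$ for some $b\in\FF$. Therefore
$$z^{-b}S_\gamma\in H(Y,X),$$
and this vector has $\mathfrak t$-weight $(\mu-(N+1)\gamma)|_{\mathfrak t}$. These weights are distinct for distinct $N$, while $H(Y,X)$ has only finitely many weights. Thus $S_\gamma=0$ for large $N$.
\end{proof}

\begin{theorem}\label{Tkey}
a) For any nonzero $X,Y\in\C$ there are a finite-dimensional $\g$-module $V$ and a nonzero $\g$-homomorphism $V\otimes Y\to X$.

b) If $m_\lambda$ kills no simple finite-dimensional $\g$-module, then $\C^\lambda$ is semisimple. This applies if $\lambda\notin\Lambda$, and also if $s_\alpha\cdot\lambda=\lambda$ for some root $\alpha$.
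\end{theorem}
\begin{proof}
Part a). By Lemma~\ref{Lweyl} we have $H(Y,X)\ne0$. So Proposition~\ref{Pkey} gives a nonzero finite-dimensional submodule $V\subset\Hom_\FF(Y,X)$. Take the evaluation map $V\otimes Y\to X$.

Part b). We show that every surjection $\pi:X\to Y\neq0$ in $\C^\lambda$ splits. By Lemma~\ref{Lweyl} and the exactness of $\Wh$, composition with $\pi$ is a surjection $H(Y,X)\to H(Y,Y)$ of finite-dimensional $\kk$-modules. As $\kk$ is semisimple, $\id_Y$ has a $\kk$-invariant preimage $T$. By Proposition~\ref{Pkey} with $\mu=0$, the map $z^aT$ is $\g$-finite for some positive integer $a$.

Choose $d$ with $m_\lambda^dY=0$, and let $\mathcal J$ be the two-sided ideal of $\Ue(\g)$ generated by $z^a$ and $m_\lambda^d$. Like any two-sided ideal, $\mathcal J$ is stable under the adjoint group. The conjugates of $z$ span $\g$, so $\g$ has a basis whose elements are nilpotent modulo $\mathcal J$. By the PBW theorem $\Ue(\g)/\mathcal J$ is finite-dimensional. By the assumption on $m_\lambda$ it has no simple modules, so $\mathcal J=\Ue(\g)$.

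Thus some finite sum $\sum_iu_iz^av_i$ with $u_i,v_i\in\Ue(\g)$ acts on $Y$ as the identity. Put
$$\sigma=\sum_iu_i\,(z^aT)\,v_i\in\Hom_\FF(Y,X).$$
Then $\pi\sigma=\id_Y$. The map $\sigma$ is $\g$-finite, because $z^aT$ is $\g$-finite and the adjoint action on $\Ue(\g)$ is locally finite. Composition with $\pi$ is a $\g$-homomorphism from the finite-dimensional module generated by $\sigma$ onto the trivial module $\FF\id_Y$. By Weyl's theorem $\id_Y$ has a $\g$-invariant preimage, and this is a splitting of $\pi$.
\end{proof}

\section{Projective functors}\label{Sproj}
Consider the $\g$-modules killed by an ideal of finite codimension in $\Ze(\g)$. A \emph{projective functor} on this category is a direct summand of $V\otimes(\cdot)$ for a finite-dimensional $\g$-module $V$. Projective functors are exact and are closed under direct sums and composition. They preserve $\C$, the category $\mathcal O$, and the projective objects of $\mathcal O$.

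For $I\subset\Pi$ put $\lambda_I=-\sum_{\alpha\in I}\omega(\alpha)$. Its stabilizer in $W$ is the subgroup $W_I$ generated by the $s_\alpha$ with $\alpha\in I$. For $J\subset I$ let $T_J^I$ be the translation functor from $\lambda_J$ to $\lambda_I$, and let $T_I^J$ be the translation functor from $\lambda_I$ to $\lambda_J$. These are projective functors. We use two standard facts.

\smallskip
(F1) The functors $T_J^I$ and $T_I^J$ are adjoint to each other on both sides. For $w\in W$, in the Grothendieck group of $\mathcal O$,
$$[T_J^IM(w\cdot\lambda_J)]=[M(w\cdot\lambda_I)],\qquad[T_I^JM(w\cdot\lambda_I)]=\sum_{x\in W_I/W_J}[M(wx\cdot\lambda_J)].$$
See~\cite[Kapitel~2]{Ja} or~\cite[Chapter~7]{H08}.

\smallskip
(F2) Write $F|_I$ for the restriction of a functor $F$ to the modules killed by $m_{\lambda_I}$. For projective functors $F,G$, evaluation is a bijection
$$\Hom(F|_I,G|_I)\to\Hom_\g(FM(\lambda_I),GM(\lambda_I)),$$
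see~\cite[Theorem~3.5]{BG}.

\smallskip
The module $M(\lambda_I)$ is projective in $\mathcal O$, and projective objects of $\mathcal O$ are determined by their classes. So (F2) shows that $F|_I\cong G|_I$ whenever $[FM(\lambda_I)]=[GM(\lambda_I)]$. We abbreviate $\{\alpha\}$ to $\alpha$ and put
$$\psi_\alpha=T_\emptyset^\alpha,\qquad\phi_\alpha=T_\alpha^\emptyset,\qquad\Theta_\alpha=\phi_\alpha\psi_\alpha.$$

\begin{lemma}\label{Lrel}
Let $\g$ be simply-laced.

a) If $J\subset I$ and $k=|W_I/W_J|$, then $T_J^IT_I^J|_I\cong\Id^{\oplus k}|_I$.

b) If $I=\{\alpha,\beta\}$ with $\alpha\ne\beta$ not adjacent in $\Gamma$, then $\psi_\beta\phi_\alpha|_\alpha\cong T_I^\beta T_\alpha^I|_\alpha$.

c) If $I=\{\alpha,\beta\}$ with $\alpha,\beta$ adjacent, then $\psi_\alpha\phi_\beta\psi_\beta\phi_\alpha|_\alpha\cong(\Id\oplus T_I^\alpha T_\alpha^I)|_\alpha$.

d) Let $F$ be the functor $V\otimes(\cdot)$ followed by projection to the generalized central character $m_0$. Then $F|_\emptyset$ is a direct summand of a finite direct sum of functors $\Theta_{\beta_l}\cdots\Theta_{\beta_1}|_\emptyset$ with $l\ge0$.
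\end{lemma}
\begin{proof}
Apply both sides to $M(\lambda_I)$ in a), and to $M(\lambda_\alpha)$ in b) and c). By (F1) the two sides give the same class, namely, in the three cases,
$$k[M(\lambda_I)],\qquad[M(\lambda_\beta)]+[M(s_\alpha\cdot\lambda_\beta)],\qquad2[M(\lambda_\alpha)]+[M(s_\beta\cdot\lambda_\alpha)]+[M(s_\alpha s_\beta\cdot\lambda_\alpha)].$$

Part d). Let $w=s_{\beta_1}\cdots s_{\beta_l}$ be a reduced expression. By (F1), the class of the projective module $\Theta_{\beta_l}\cdots\Theta_{\beta_1}M(0)$ is $[M(w\cdot0)]$ plus a sum of classes $[M(x\cdot0)]$ with $x<w$. By BGG reciprocity, the projective cover of $M(w\cdot0)$ is a direct summand of this module. The module $FM(0)$ is a direct sum of such projective covers, so (F2) gives the claim.
\end{proof}

\begin{lemma}\label{Lloc}
Let $J\subset I$, and let $X$ be a $\g$-module with $m_{\lambda_I}X=0$ and $\End_\g X=\FF$. Then $\End_\g(T_I^JX)$ is a local algebra of dimension $k=|W_I/W_J|$.
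\end{lemma}
\begin{proof}
Adjunction and Lemma~\ref{Lrel}a) identify the evaluation homomorphism $\End(T_I^J|_I)\to\End_\g(T_I^JX)$, as a linear map, with the evaluation map
$$\Hom(\Id|_I,\Id^{\oplus k}|_I)\to\Hom_\g(X,X^{\oplus k}).$$
By (F2) the latter is the identity map of $\FF^k$. So the algebra $\End_\g(T_I^JX)$ has dimension $k$ and does not depend on $X$.

It is now enough to see that the projective module $P=T_I^JM(\lambda_I)$ is indecomposable. Every simple object of $\mathcal O$ killed by $m_{\lambda_J}$ is a composition factor of the dominant Verma module $M(\lambda_J)$. Hence every nonzero direct summand of $P$ has a nonzero map to $M(\lambda_J)$. But $\Hom_\g(P,M(\lambda_J))\cong\Hom_\g(M(\lambda_I),T_J^IM(\lambda_J))$ is one-dimensional by (F1).
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{Spr1}
In this section $\g$ is of type $D$ or $E$. Put $\C_I=\C^{\lambda_I}$. We have to describe $\C_\emptyset$. By Theorem~\ref{Tkey}b), the category $\C_I$ is semisimple for every $I\ne\emptyset$.

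\begin{lemma}\label{Ltwo}
If $|I|=2$, then $\C_I=0$.
\end{lemma}
\begin{proof}
Suppose that $X\in\C_I$ is simple, and let $\alpha\in I$. By Lemma~\ref{Lloc}, the object $T_I^\alpha X$ has a local endomorphism algebra of dimension greater than one. So it is indecomposable and not simple, which is impossible in the semisimple category $\C_\alpha$.
\end{proof}

For $\alpha,\beta\in\Pi$ let $c_{\alpha\beta}$ be $2$ if $\alpha=\beta$, $1$ if $\alpha$ and $\beta$ are adjacent, and $0$ otherwise.

\begin{lemma}\label{LX}
There are simple objects $X_\alpha\in\C_\alpha$ $(\alpha\in\Pi)$ such that the objects $P_\alpha:=\phi_\alpha X_\alpha$ of $\C_\emptyset$ satisfy $\psi_\beta P_\alpha\cong X_\beta^{\oplus c_{\alpha\beta}}$ for all $\alpha,\beta$.
\end{lemma}
\begin{proof}
Let $X\in\C_\alpha$ be simple. Lemmas~\ref{Lrel} and~\ref{Ltwo} give $\psi_\alpha\phi_\alpha X\cong X^{\oplus2}$, and $\psi_\beta\phi_\alpha X=0$ if $c_{\alpha\beta}=0$. If $\beta$ is adjacent to $\alpha$, they show that $X'=\psi_\beta\phi_\alpha X$ satisfies $\psi_\alpha\phi_\beta X'\cong X$. In this case $\End_\g X'\cong\Hom_\g(X,\psi_\alpha\phi_\beta X')=\FF$. Since $\C_\beta$ is semisimple, $X'$ is simple.

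Now put $X_{\alpha_0}=E$, see Subsection~\ref{SSE}. Moving away from $\alpha_0$ in the tree $\Gamma$, put $X_\beta=\psi_\beta\phi_\alpha X_\alpha$ at each step from $\alpha$ to $\beta$. By the first paragraph these objects have the required properties.
\end{proof}

\begin{lemma}\label{LP}
a) We have $\dim\Hom_\g(P_\alpha,P_\beta)=c_{\alpha\beta}$.

b) The $P_\alpha$ are pairwise nonisomorphic indecomposable projective objects of $\C_\emptyset$.

c) The socle of $P_\alpha$ is isomorphic to its unique simple quotient $L_\alpha$.
\end{lemma}
\begin{proof}
For $M\in\C_\emptyset$ adjunction gives
$$\Hom_\g(P_\alpha,M)\cong\Hom_\g(X_\alpha,\psi_\alpha M),\qquad\Hom_\g(M,P_\alpha)\cong\Hom_\g(\psi_\alpha M,X_\alpha).$$
The first formula and Lemma~\ref{LX} imply a). As $\psi_\alpha$ is exact and $\C_\alpha$ is semisimple, the first formula also shows that $P_\alpha$ is projective. The $P_\alpha$ are indecomposable by Lemma~\ref{Lloc} and pairwise nonisomorphic by a). Finally, semisimplicity of $\C_\alpha$ shows that the two right-hand sides have the same dimension. Taking $M$ simple we get c).
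\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}a)]
The $L_\alpha$ are pairwise nonisomorphic, because their projective covers are. Let $L\in\C_\emptyset$ be simple. By Theorem~\ref{Tkey}a) it is a quotient of some $V\otimes L_{\alpha_0}$. By Lemma~\ref{Lrel}d) it is then a quotient of some $\Theta_{\beta_l}\cdots\Theta_{\beta_1}L_{\alpha_0}$, and hence of $\Theta_{\beta_l}\cdots\Theta_{\beta_1}P_{\alpha_0}$. Lemma~\ref{LX} gives $\Theta_\beta P_\alpha\cong P_\beta^{\oplus c_{\alpha\beta}}$. So $L$ is a quotient of some $P_\beta$, that is, $L\cong L_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}b)]
By part a), $P=\bigoplus_\alpha P_\alpha$ is a projective generator of $\C_\emptyset$. So $\Hom_\g(P,\cdot)$ is an equivalence from $\C_\emptyset$ to the category of finite-dimensional modules over $A:=(\End_\g P)^{\mathrm{op}}$. It remains to identify $A$.

Choose $\varepsilon_\alpha\in\End_\g P_\alpha$ whose image is the socle of $P_\alpha$. It is not invertible, since $\dim\End_\g P_\alpha=2$ and so $P_\alpha$ is not simple. For adjacent $\alpha,\beta$ choose a nonzero map $\varphi_{\alpha\beta}:P_\alpha\to P_\beta$. By Lemma~\ref{LP}a), the $4|\Pi|-2$ maps $\id_{P_\alpha}$, $\varepsilon_\alpha$, $\varphi_{\alpha\beta}$ form a basis of $A$.

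The image of $\varphi_{\beta\alpha}$ contains the simple socle of $P_\alpha$. Since $P_\alpha$ is projective, $\varepsilon_\alpha$ factors through $\varphi_{\beta\alpha}$. Hence $\varphi_{\beta\alpha}\circ\varphi_{\alpha\beta}$ is a nonzero multiple of $\varepsilon_\alpha$. Move away from $\alpha_0$ in the tree $\Gamma$, and at each step from $\alpha$ to $\beta$ rescale first $\varphi_{\alpha\beta}$ and then $\varepsilon_\beta$ so that
$$\varphi_{\beta\alpha}\circ\varphi_{\alpha\beta}=\varepsilon_\alpha,\qquad\varphi_{\alpha\beta}\circ\varphi_{\beta\alpha}=\varepsilon_\beta.$$
Two distinct neighbours $\alpha,\alpha'$ of $\beta$ are not adjacent, so $\varphi_{\beta\alpha'}\circ\varphi_{\alpha\beta}=0$ by Lemma~\ref{LP}a).

Thus sending the vertices to the $\id_{P_\alpha}$ and the arrows to the $\varphi_{\alpha\beta}$ defines a surjective homomorphism $A(\Gamma)\to A$. It is an isomorphism because $\dim A(\Gamma)\le4|\Pi|-2=\dim A$.
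\end{proof}

\section{Proofs of Proposition~\ref{P1} and Theorem~\ref{T2}}\label{Spr2}
Recall Kostant's theorem~\cite{Ko}, see also~\cite[Section~2]{BG}: if $m_\mu Y=0$ and $V$ is a finite-dimensional $\g$-module, then $V\otimes Y$ is a direct sum of submodules killed by powers of the ideals $m_{\mu+\nu}$, where $\nu$ runs over the weights of $V$.

Suppose that $0\ne X\in\C^\lambda$. By Theorem~\ref{Tkey}a) there is a nonzero homomorphism $V\otimes E\to X$. Hence $\lambda\in W\cdot(\lambda_E+\Lambda)$, so $\lambda$ is integral if and only if $\lambda_E$ is.

If $\g$ is simply-laced, then $\lambda_E\in\Lambda$, and Proposition~\ref{P1} follows. Otherwise $\lambda_E\notin\Lambda$. Then every nonzero $\C^\lambda$ has $\lambda\notin\Lambda$ and is semisimple by Theorem~\ref{Tkey}b). This proves Theorem~\ref{T2}.\qed

\end{document}
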